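# A Perfectly Transmitted Channel for Every Interface in the Long-Range Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal line defect in the two-dimensional long-range Ising model is known not to factorize the space in the perturbative regime. We show non-perturbatively that no unitary conformal interface obtained by a local modification of the model factorizes, in any dimension $d\ge2$ and for any long-range exponent $s$. The matrix describing light-cone transmission of the spin field and its shadow always has an eigenvalue equal to one, with an eigenvector fixed by the bulk. The lightest operator exchanged across the interface has dimension below $(d+s)/2$. On the lattice, we prove that long-range scaling of the homogeneous model implies the same scaling across a heated hyperplane, however strong the heating.

---

***1. Introduction.—*** Can an impurity confined to a hyperplane, if made strong enough, cut a critical magnet in two? With short-range interactions it can. A magnetic field on a line does so in the two-dimensional Ising model [1], and there is evidence of similar behavior in the three-dimensional $O(N)$ model [2]. Popov and Wang have argued that codimension-one pinning defects in a conformal field theory (CFT) factorize in the infrared quite generally [3].

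Ge and Nakayama found an exception in the long-range Ising (LRI) model [4]. Its couplings decay as $|x|^{-d-s}$, and its critical point is interacting and non-local for $d/2<s<s_*$ [5–7]. For $d=2$ and $s=1+\varepsilon$, they showed that a thermal line defect flows to a non-factorizing conformal interface. Their argument is perturbative in $\varepsilon$ and relies on the defect being weakly coupled. It leaves open finite $\varepsilon$, three dimensions, and defects that flow to strong coupling.

Other work on long-range defects has constructed perturbative and semiclassical examples [8,9], established the existence of displacement operators [10], and studied interfaces between different long-range theories in $d=1$ [11]. To our knowledge, no non-perturbative constraint on transmission is available.

In this letter we obtain such constraints. As in [4,6], we use the Caffarelli–Silvestre extension [12],
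$$
S=\frac12\int_{z>0}dz\,d^dx\,z^{1-s}(\partial\Phi)^2+\frac h{4!}\int_{z=0}d^dx\,\Phi^4+S_{\rm def},\tag{1}
$$
where $x=(y,\vec x)$, $d\geq2$ and $0<s<2$. The term $S_{\rm def}$ is arbitrary, provided that it is supported at $y=z=0$. It may be infinitely strong and may involve additional degrees of freedom. We find the following.

1. Every defect operator that couples to the spin field or its shadow on one side also couples to them on the other, through an explicit invertible matrix. No interface factorizes.
2. One combination of these two fields is transmitted along the light cone with amplitude exactly one.
3. The transmitted operators have dimensions $\hat\Delta_n\le(d+s)/2+n$, with strict inequality for $n=0$.
4. On the lattice, the correlation across a heated hyperplane is comparable to the defect-free one, uniformly in the heating.

The first three results rest on the standard defect CFT assumptions listed in Sec. 2. The fourth uses no field theory and is a theorem conditional on the scaling of the homogeneous model.

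Constraining boundary data through a free equation in the ambient space is the strategy of [6,13]. It has been applied to wedges [14] and to Gaussian interfaces [11]. Here we combine it with positivity for an arbitrary interacting interface.

***2. Long-range Ising model with an interface.—*** Set $\nu=s/2$ and $p=d-1$. Near $z=0$,
$$
\Phi=\phi(x)+z^s\chi(x)+O(z^2),\qquad s\chi=\frac h{3!}\phi^3 .
$$
The operators $O_1=\phi$ and $O_2=\chi$ have exact dimensions $\Delta_{1,2}=d/2\mp\nu$ [6]. Without the interface,
$$
\langle O_i(x)O_j(0)\rangle=\frac{\delta_{ij}N_i}{|x|^{2\Delta_i}},\qquad N_i=\frac{a_i\,\Gamma(\Delta_i)}{2\pi^{d/2}\Gamma(\Delta_i-\frac d2+1)} .\tag{2}
$$
The propagator of $\Phi$ is then the sum of the Neumann and Dirichlet propagators with weights $a_1$ and $a_2$, so $a_1+a_2=1$ [13]. We write $a=a_1$. In the interacting regime $0<a<1$, with $a\to1$ at the Gaussian end and $a\to0$ at the short-range end [7].

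We make two assumptions about the interface.

**(H1) Locality.** For $z>0$, $\Phi$ obeys its free equation with the usual contact term. For $y\ne0$, the expansion in $z$ and the operator product expansion (OPE) of the LRI model are unchanged.

**(H2) Conformal symmetry and unitarity.** The interface preserves $SO(d,1)$ and is reflection positive along its worldvolume. Its defect OPE converges, with finitely many terms below any given dimension.

A direct sum of interfaces is treated one summand at a time. Factorization then means that connected correlators between the two sides vanish. Cutting all long-range bonds that cross the hyperplane would factorize the space trivially, but this changes the action away from $y=0$ and violates (H1).

Introduce polar coordinates $y=r\cos\theta$, $z=r\sin\theta$, and define $\Psi=r^{\Delta_1}(\sin\theta)^{1/2-\nu}\Phi$. The first term of (1) becomes a free action on $H^d\times(0,\pi)$, where $X=(r,\vec x)$ are Poincaré coordinates on $H^d$. Its kinetic operator is
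$$
-\nabla^2_{H^d}-\frac{p^2}4+A,\qquad A=-\partial_\theta^2+\frac{\nu^2-\frac14}{\sin^2\theta}.\tag{3}
$$
The defect OPE [15] gives
$$
\langle\Psi(\theta,X)\Psi(\theta',X')\rangle_c=\sum_k\psi_k(\theta)\psi_k(\theta')\,G_{\hat\Delta_k}(\rho),\tag{4}
$$
where $\rho=e^{-{\rm dist}(X,X')}$ and
$$
G_{\hat\Delta}(\rho)=\frac{\Gamma(\hat\Delta)\,\rho^{\hat\Delta}}{2\pi^{p/2}\Gamma(\hat\Delta-\frac p2+1)}\,{}_2F_1\!\left(\hat\Delta,\tfrac p2;\hat\Delta-\tfrac p2+1;\rho^2\right)
$$
is the scalar propagator on $H^d$. The sum runs over non-identity scalar defect primaries with $\psi_k\not\equiv0$, ordered so that $\hat\Delta_0\le\hat\Delta_1\le\cdots$. Unitarity makes $\psi_k$ real and $G_{\hat\Delta_k}$ positive. The equation of motion gives
$$
A\psi_k=\lambda_k^2\psi_k,\qquad\lambda_k=\hat\Delta_k-\frac p2 .\tag{5}
$$

As $\theta\to0$,
$$
\psi_k=b^+_{1k}\,\theta^{1/2-\nu}+b^+_{2k}\,\theta^{1/2+\nu}+\cdots .
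$$
The expansion in $\pi-\theta$ defines $b^-_{ik}$ in the same way. These are the bulk-to-defect coefficients of $O_i$ on the sides $y>0$ and $y<0$. For points on sides $\epsilon,\epsilon'=\pm$,
$$
\langle O_i(x)O_j(x')\rangle_c=\frac{F^{\epsilon\epsilon'}_{ij}(\rho)}{|y|^{\Delta_i}|y'|^{\Delta_j}},\qquad F^{\epsilon\epsilon'}_{ij}=\sum_kb^\epsilon_{ik}b^{\epsilon'}_{jk}G_{\hat\Delta_k}(\rho),\tag{6}
$$
with cross-ratio
$$
\xi=\frac{(1-\rho)^2}{4\rho}=\frac{(|y|-|y'|)^2+(\vec x-\vec x')^2}{4|yy'|}.
$$

***3. Exact gluing of the two sides.—*** Equation (5) is of second order, so its data at one end of the interval determine its data at the other. Appendix A gives $b_k^-=M(\lambda_k)\,b_k^+$, where
$$
M(\lambda)=\begin{pmatrix}\dfrac{\cos\pi\lambda}{\sin\pi\nu}&\dfrac{4^\nu\nu\,\Gamma(\nu)^2}{\Gamma(\frac12+\nu\pm\lambda)}\\[3mm]-\dfrac{4^{-\nu}\nu\,\Gamma(-\nu)^2}{\Gamma(\frac12-\nu\pm\lambda)}&-\dfrac{\cos\pi\lambda}{\sin\pi\nu}\end{pmatrix}\tag{7}
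$$
and $\Gamma(u\pm w)\equiv\Gamma(u+w)\Gamma(u-w)$. This matrix is entire in $\lambda$, satisfies $M^2=1$, and does not depend on the interface or on $h$.

The coefficient of a block of dimension $\hat\Delta$ in $F^{++}$ is the nonzero positive semidefinite matrix
$$
B=\sum_{\hat\Delta_k=\hat\Delta}b_k^+(b_k^+)^T .
$$
Its coefficient in $F^{+-}$ is $BM^T$, which has the same rank. Blocks of different dimensions start with different powers of $\rho$, so they cannot cancel. Hence *the matrices $F^{++}$ and $F^{+-}$ contain exactly the same dimensions, and the interface does not factorize.*

The relation simplifies after a rescaling. For $\lambda\geq1$ define
$$
u_1^\pm=b_1^\pm,\qquad u_2^\pm=\kappa(\lambda)\,b_2^\pm,\qquad\kappa(\lambda)=\frac{4^\nu\,\Gamma(1+\nu)\Gamma(\frac12-\nu+\lambda)}{\Gamma(1-\nu)\Gamma(\frac12+\nu+\lambda)} .
$$
Then (7) is equivalent to
$$
e^{-i\pi\hat\Delta}\sum_{j=1}^2e^{i\pi\Delta_j/2}\,u_j^-=\sum_{j=1}^2e^{-i\pi\Delta_j/2}\,u_j^+ .\tag{8}
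$$
For each defect operator, one complex combination of coefficients thus crosses the interface with only a change of phase.

***4. A perfectly transmitted channel.—*** In radial quantization about a point of the interface, space is a sphere with the interface on its equator, and $\hat\Delta$ is the energy. Light needs a time $\pi$ to travel from pole to pole, so the phase in (8) is the corresponding time evolution. This suggests defining the transmission matrix
$$
\mathcal T_{ij}(\Lambda)=\frac1{\mathcal N(\Lambda)\sqrt{a_ia_j}}\sum_{1\le\lambda_k\le\Lambda}e^{-i\pi\left(\hat\Delta_k-\frac{\Delta_i+\Delta_j}2\right)}u^+_{ik}u^-_{jk},\tag{9}
$$
with
$$
\mathcal N(\Lambda)=\frac{4^\nu\Lambda^{2-2\nu}}{(2-2\nu)\Gamma(1-\nu)^2}.
$$
The normalization comes from the identity in the bulk OPE, which implies (Appendix B)
$$
\frac1{\mathcal N(\Lambda)}\sum_{1\le\lambda_k\le\Lambda}u^\pm_{ik}u^\pm_{jk}\longrightarrow a_i\delta_{ij}\qquad(\Lambda\to\infty).\tag{10}
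$$
The trivial interface has $\mathcal T\to1$, whereas a factorized one would have $\mathcal T=0$.

Let $v=(\sqrt a,\sqrt{1-a})^T$ and $v_\perp=(\sqrt{1-a},-\sqrt a)^T$. Our main result is that *every interface obeying (H1) and (H2) satisfies*
$$
\boxed{\;\mathcal T(\Lambda)=vv^T+\omega(\Lambda)\,v_\perp v_\perp^T+o(1),\qquad\limsup_{\Lambda\to\infty}|\omega(\Lambda)|\le1 .\;}\tag{11}
$$

To prove this, consider sequences indexed by $k$, with inner product $\langle f,g\rangle=\mathcal N^{-1}\sum_{1\le\lambda_k\le\Lambda}\bar f_kg_k$. Define
$$
(w_i^+)_k=\frac{e^{-i\pi\Delta_i/2}\,u^+_{ik}}{\sqrt{a_i}},\qquad(w_j^-)_k=\frac{e^{-i\pi\hat\Delta_k}e^{i\pi\Delta_j/2}\,u^-_{jk}}{\sqrt{a_j}} .
$$
Then $\mathcal T_{ij}=\langle w_i^+,w_j^-\rangle$. By (10), each of the pairs $(w_1^+,w_2^+)$ and $(w_1^-,w_2^-)$ is asymptotically orthonormal. Equation (8) states that $v\cdot w^+=v\cdot w^-$. Therefore
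$$
(\mathcal Tv)_i=\langle w_i^+,v\cdot w^+\rangle\to v_i,\qquad(v^T\mathcal T)_j=\langle v\cdot w^-,w_j^-\rangle\to v_j .
$$
The only remaining matrix element is $\omega=\langle v_\perp\cdot w^+,v_\perp\cdot w^-\rangle$. It is bounded by $1+o(1)$ by the Cauchy–Schwarz inequality, which proves (11).

The interface can therefore affect only one of the two channels. The other corresponds to waves that pass around it through the extra dimension, which makes quantitative the picture proposed in [4].

Equation (11) controls a real-time observable. Place two operators on opposite sides, separated by a Lorentzian time $t$ along the interface. Let $\mathcal R_i(t)$ be their connected correlator $\langle O_iO_i\rangle_c$ divided by its defect-free value. The direct light signal arrives at $t=|y|+|y'|$, which is the Regge limit of [16]. Appendix B shows that, as $t$ decreases to this value,
$$
\limsup|\mathcal R_1-a|\le1-a,\qquad\limsup|\mathcal R_2-(1-a)|\le a .\tag{12}
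$$
For $d=2$ and $s=1+\varepsilon$, one has $1-a=8\varepsilon^2/27+O(\varepsilon^3)$ (Appendix E). Hence
$$
\limsup|\mathcal R_1-1|\le\frac{16}{27}\varepsilon^2+O(\varepsilon^3)
$$
for *every* interface. Even an infinitely strong magnetic line changes the light-cone singularity of $\langle\phi\phi\rangle$ only at order $\varepsilon^2$.

If the interface is also reflection positive across $y=0$, the correlator $\langle\phi\phi\rangle_c$ between the two sides is nonzero for every $a$. Indeed, $F^{+-}_{11}=0$ would imply $F^{+-}_{12}=0$ by the Cauchy–Schwarz inequality. The first row of $\mathcal T$ would then vanish, contradicting $\mathcal Tv\to v$.

***5. The lightest transmitted operators.—*** We next bound the decay of Euclidean correlations across the interface. Write $(f,g)=\int_0^\pi fg\,d\theta$. The contact term in the equation for $\Phi$ gives the sum rules (Appendix C)
$$
\sum_k(f,\psi_k)^2=(f,f),\qquad\sum_k\lambda_k^2\,(f,\psi_k)^2=(f,Af).\tag{13}
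$$
They hold for any finite linear combination $f$ of the Dirichlet modes
$$
f_m=(\sin\theta)^{1/2+\nu}C_m^{(1/2+\nu)}(\cos\theta),\qquad Af_m=\left(\tfrac12+\nu+m\right)^2f_m ,
$$
where $C_m^{(1/2+\nu)}$ is a Gegenbauer polynomial. Thus the $\psi_k$ define a generalized spectral function of $A$ in the sense of [17], and a min–max argument applies.

Choose a nonzero $f$ in the span of $f_0,\dots,f_n$ that is orthogonal to $\psi_0,\dots,\psi_{n-1}$. If $\lambda_n>\frac12+\nu+n$, then (13) gives
$$
\left(\tfrac12+\nu+n\right)^2(f,f)\ge(f,Af)\ge\lambda_n^2(f,f),
$$
which is a contradiction. Hence $\hat\Delta_n\le\Delta_2+n$.

For $n=0$ equality is impossible. Suppose that all $\lambda_k\ge\frac12+\nu$. Applying (13) to $f_0$ gives a vanishing sum of non-negative terms $[\lambda_k^2-(\frac12+\nu)^2](f_0,\psi_k)^2$, so each term vanishes. Green's identity reads
$$
\left[\lambda_k^2-(\tfrac12+\nu)^2\right](f_0,\psi_k)=-2\nu\,(b^+_{1k}+b^-_{1k}).
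$$
It follows that $b_{1k}^-=-b_{1k}^+$ for all $k$, and so $F_{11}^{+-}=-F_{11}^{++}$. But as $\rho\to1$ the right side diverges, while the left side is a correlator at separated mirror points and stays finite. We conclude that
$$
\hat\Delta_0<\frac{d+s}2,\qquad\hat\Delta_n\le\frac{d+s}2+n .\tag{14}
$$

By Sec. 3, all these operators are exchanged across the interface. At fixed $y$ and $y'$, the matrix of correlators between the two sides decays as $|\vec x-\vec x'|^{-2\hat\Delta_0}$. This is strictly slower than the microscopic coupling $|x-x'|^{-d-s}$. The constants in (14) are optimal among bounds valid for all $a\in[0,1]$, since the Dirichlet theory $a=0$ has $\hat\Delta_n=\Delta_2+n$.

***6. Non-factorizing lattice interface.—*** We finally show that non-factorization does not depend on the existence of a conformal fixed point.

Take spins $\sigma_x=\pm1$ in the box $V=\{-R,\dots,R\}^d$, with free boundary conditions and couplings $J_{xx'}=\beta_c|x-x'|^{-d-s}$. Let $P$ be the hyperplane $y=0$, and let $\bar x$ be the mirror image of $x$. We assume that the infinite-volume two-point function $G$ of the *homogeneous* model has long-range scaling,
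$$
c_0|x-x'|^{s-d}\le G(x,x')\le C_0|x-x'|^{s-d}\qquad(x\ne x').\tag{15}
$$
This is the lattice form of $\Delta_1=(d-s)/2$, which characterizes the regime $s<s_*$.

A defect $D$ may make three changes:

- replace the couplings within $P$ by arbitrary non-negative ones;
- weaken the bonds leaving $P$, in a mirror-symmetric way and keeping them non-negative;
- add a non-negative field on $P$.

We call $D$ a *heating* if it increases no coupling and adds no field. Deleting $P$ is the extreme case.

Let $m_P(x)$ and $C_P(x,x')$ be the magnetization and the connected correlator conditioned on all spins of $P$. For $x=(L,\vec0)$ define
$$
\Gamma_D(L)=\langle C_P(x,\bar x)\rangle_D .
$$
The full connected correlator between $x$ and $\bar x$ equals $\Gamma_D+{\rm Var}_D\,m_P(x)$, so it is at least $\Gamma_D$.

*Under (15), there are positive constants $c,C,L_0$ such that every heating satisfies*
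$$
c\,L^{s-d}\le\Gamma_D(L)\le C\,L^{s-d}\tag{16}
$$
*for $L\ge L_0$ and all sufficiently large $R$. The same holds for every defect $D$ if, in addition,*
$$
m_+(x)\le C_1|y|^{-(d-s)/2},\tag{17}
$$
*where $m_+$ is the infinite-volume magnetization with $P$ frozen to $+1$. None of the constants depends on $D$.*

The proof is in Appendix D. The lower bound in (15) is also necessary along the axis, because $\Gamma_D\le G(x,\bar x)$. Condition (17) is the hyperscaling behavior expected for $s>d/2$.

If the infrared limit were factorized, or a sum of factorized interfaces selected by the spins on $P$, then $\Gamma_D$ would be $o(L^{s-d})$. Equation (16) excludes both possibilities at every defect strength.

Let us comment on the factorization argument of [3]. Its failure was attributed in [4] to the finite value of the defect coupling at the fixed point. Our results show that factorization fails at infinite coupling as well. We expect the responsible step to be the assumption that the pinning operator and the parallel momenta label states up to symmetry multiplets. In (1), all fields $\Phi(z>0)$ on the slice $y=0$ commute with the pinning operator.

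We have not established the existence of particular fixed points, nor the bulk hypotheses (15) and (17). We have also not determined $\omega$. It would be interesting to know whether $\omega$ can differ from one in an interacting example, and how $\mathcal T$ relates to the energy transmission of local theories [18].

---

## Appendix A: Transfer matrix

Let $\alpha=\frac12-\nu$. The solutions of (5) that are even and odd under $\theta\to\pi-\theta$ are
$$
\psi_{\rm e}=\sin^\alpha\!\theta\;{}_2F_1\!\left(\tfrac{\alpha+\lambda}2,\tfrac{\alpha-\lambda}2;\tfrac12;\cos^2\theta\right),
$$
$$
\psi_{\rm o}=\sin^\alpha\!\theta\,\cos\theta\;{}_2F_1\!\left(\tfrac{\alpha+1+\lambda}2,\tfrac{\alpha+1-\lambda}2;\tfrac32;\cos^2\theta\right).
$$
Denote their vectors $b^+$ by $\mathsf e$ and $\mathsf o$. The hypergeometric connection formula gives
$$
\mathsf e_1=\frac{\sqrt\pi\,\Gamma(\nu)}{\Gamma(\frac14+\frac\nu2\pm\frac\lambda2)},\qquad\mathsf o_1=\frac{\sqrt\pi\,\Gamma(\nu)}{2\,\Gamma(\frac34+\frac\nu2\pm\frac\lambda2)},\tag{A1}
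$$
and $\mathsf e_2,\mathsf o_2$ follow by $\nu\to-\nu$. The reflection and duplication formulas give
$$
\mathsf e_1\mathsf o_2=-\frac{\cos\pi\lambda+\sin\pi\nu}{4\nu\sin\pi\nu},\qquad\mathsf e_1\mathsf o_1=\frac{4^{\nu-1}\Gamma(\nu)^2}{\Gamma(\frac12+\nu\pm\lambda)},
$$
with $\mathsf e_2\mathsf o_1$ and $\mathsf e_2\mathsf o_2$ again obtained by $\nu\to-\nu$. In particular $\mathsf e_1\mathsf o_2-\mathsf e_2\mathsf o_1=-1/(2\nu)$, so the two solutions are independent for all $\lambda$.

The conditions $M\mathsf e=\mathsf e$ and $M\mathsf o=-\mathsf o$ now fix
$$
M=-2\nu\begin{pmatrix}\mathsf e_1\mathsf o_2+\mathsf e_2\mathsf o_1&-2\mathsf e_1\mathsf o_1\\2\mathsf e_2\mathsf o_2&-\mathsf e_1\mathsf o_2-\mathsf e_2\mathsf o_1\end{pmatrix},
$$
which is (7). Using $\Gamma(\frac12\pm x)=\pi/\cos\pi x$, this becomes
$$
\begin{aligned}u_1^-\sin\pi\nu&=u_1^+\cos\pi\lambda+u_2^+\cos\pi(\lambda-\nu),\\u_2^-\sin\pi\nu&=-u_1^+\cos\pi(\lambda+\nu)-u_2^+\cos\pi\lambda .\end{aligned}
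$$
Taking a complex combination,
$$
e^{-i\pi\nu/2}u_1^-+e^{i\pi\nu/2}u_2^-=-ie^{i\pi\lambda}\left(e^{i\pi\nu/2}u_1^++e^{-i\pi\nu/2}u_2^+\right).
$$
Multiplication by $e^{-i\pi\hat\Delta+i\pi d/4}$ gives (8).

## Appendix B: Large dimensions and the light cone

We use Karamata's theorem [19], a standard tool for OPE asymptotics [20]. For a positive measure $\mu$ and $\gamma>0$, it states that $\int e^{-\lambda\tau}d\mu\sim c\,\tau^{-\gamma}$ as $\tau\to0$ if and only if $\mu([0,\Lambda])\sim c\,\Lambda^\gamma/\Gamma(\gamma+1)$ as $\Lambda\to\infty$.

### B.1. Asymptotic orthogonality

Fix one side and drop its label. The bulk OPE gives, as $\xi\to0$,
$$
F_{ij}=\delta_{ij}N_i(4\xi)^{-\Delta_i}+o\big(\xi^{-(\Delta_i+\Delta_j)/2}\big),\tag{B1}
$$
and it may be differentiated term by term. Remove the finitely many blocks with $\lambda_k<1$, and call the remainder $\tilde F_{ij}$. A single block grows only as $\xi^{1-d/2}$, or logarithmically for $d=2$. Since $\nu<1$, $\tilde F$ still obeys (B1).

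For $\lambda>0$, the $H^d$ propagator at zero parallel momentum is
$$
\int d^pq\;G_{\hat\Delta}\Big|_{4\xi=q^2+4\sinh^2(\tau/2)}=\frac{e^{-\lambda\tau}}{2\lambda}.
$$
It follows that
$$
\sum_{\lambda_k\ge1}b_{ik}b_{jk}e^{-\lambda_k\tau}=-2\,\partial_\tau\int d^pq\;\tilde F_{ij}.
$$
The sum and integral commute by positivity for $i=j$, and by the Cauchy–Schwarz inequality otherwise.

After differentiation, the integral is dominated by $|q|\sim\tau$ as $\tau\to0$, because $2\Delta_i+2>p$. With $\nu_i=\Delta_i-d/2$, the diagonal sums therefore behave as
$$
4N_i\Delta_i\,\tau\int\frac{d^pq}{(q^2+\tau^2)^{\Delta_i+1}}=a_i\,\frac{4^{-\nu_i}\,\Gamma(2+2\nu_i)}{\Gamma(1+\nu_i)^2}\,\tau^{-2-2\nu_i}.
$$
The mixed sum is $o(\tau^{-2})$. Karamata's theorem gives
$$
\sum_{1\le\lambda_k\le\Lambda}b_{ik}^2\sim\frac{a_i\,4^{-\nu_i}\Lambda^{2+2\nu_i}}{(2+2\nu_i)\,\Gamma(1+\nu_i)^2}.
$$
Next apply the theorem to the positive weights $(\lambda_k^\nu b_{1k}+\lambda_k^{-\nu}b_{2k})^2$ and subtract the known diagonal terms. This gives $\sum_{\lambda_k\le\Lambda}b_{1k}b_{2k}=o(\Lambda^2)$. Finally,
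$$
\kappa(\lambda)\sim\frac{4^\nu\,\Gamma(1+\nu)}{\Gamma(1-\nu)}\,\lambda^{-2\nu},
$$
and summation by parts yields (10).

### B.2. The light-cone limit

Set $(\vec x-\vec x')^2=-(t-i0)^2$. The continuation to $t>|y|+|y'|$ stays inside the unit $\rho$ disk and ends at $\rho=e^{-i\pi}\varrho$ with $0<\varrho<1$. The light cone is at $\varrho\to1$.

Each block acquires exactly the phase $e^{-i\pi\hat\Delta}$. The defect-free correlator becomes $e^{-i\pi\Delta_i}N_i\varrho^{\Delta_i}(1-\varrho)^{-2\Delta_i}$, which by (B1) is asymptotic to $e^{-i\pi\Delta_i}F_{ii}^{++}(\varrho)$. Summing by parts in (6), we obtain
$$
\mathcal R_1=\frac{\int_1^\infty d\Lambda\;W(\Lambda)\,\mathcal T_{11}(\Lambda)}{\int_1^\infty d\Lambda\;W(\Lambda)}+o(1),\qquad W=-\mathcal N(\Lambda)\,\partial_\Lambda G_{\Lambda+p/2}(\varrho).
$$

The weight $W$ is positive, since the heat-kernel representation shows that $G_{\lambda+p/2}$ decreases with $\lambda>0$. Any bounded range of $\Lambda$ contributes at most a multiple of one block, and is negligible as $\varrho\to1$. By (11),
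$$
\mathcal T_{11}=a+(1-a)\,\omega+o(1).
$$
The disk $|\zeta-a|\le1-a$ is convex, so the first bound in (12) follows.

For the second bound, insert the weight $\kappa(\lambda_k)^{-2}$ in (9) and (10). This changes $\mathcal N$ but leaves the proof of (11) intact, and the same argument applies to $\mathcal T_{22}$.

## Appendix C: Completeness sum rules

By (H1), the correlator (4) is a Green function of (3). It differs from the Dirichlet Green function by a solution of the homogeneous elliptic equation in both arguments, which is smooth in the interior.

Smear both angles with $f\in C_c^\infty(0,\pi)$. The Dirichlet modes $f_m$ are complete, so the leading singularity as $X\to X'$ is $(f,f)$ times the flat $d$-dimensional massless propagator. Every individual block has this same singularity with coefficient one.

Divide the smeared equation (4) by the flat propagator and let $X\to X'$. Fatou's lemma shows that $\sum_k(f,\psi_k)^2$ is finite. Since the blocks decrease with $\lambda>0$, dominated convergence then gives the first equation in (13).

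Polarization gives
$$
\sum_k(f,\psi_k)(g,\psi_k)=(f,g).
$$
Taking $g=Af$ and using (5) gives the second equation in (13).

To extend both equations to the modes $f_m$, note that $\psi_k\in L^2$ because $\nu<1$. Cutting off $f_m$ smoothly at distance $\delta$ from the endpoints produces an error whose squared norm $(f,f)+(f,Af)$ is $O(\delta^{2\nu})$. Both identities therefore pass to the limit $\delta\to0$.

## Appendix D: Proof of the lattice bound

Here $c$ and $C$ denote positive constants independent of $D$, $L$ and $R$. We use the Griffiths and FKG inequalities [21], together with the following result of Ding, Song and Sun [22, Corollary 1.3]. In a finite Ising ferromagnet, the connected two-point function in an arbitrary external field is at most the two-point function in zero field.

Given the spins on $P$, the remaining spins form a ferromagnet in a mirror-symmetric field. Let $G_\emptyset$ be the two-point function in $V$ with $P$ deleted. The three inequalities give
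$$
0\le C_P(x,x')\le G_\emptyset(x,x')\le G(x,x').\tag{D1}
$$
This proves the upper bound in (16).

For the lower bound, fix $x=(L,\vec0)$. Let $\mathcal B$ be the set of sites within distance $\delta L$ of $x$, where $\delta\le\frac12$ will be chosen below.

### D.1. From one side to the other

Fix the spins on $P$. Let $\sigma^+$ and $\sigma^-$ be the spins on the two sides, both indexed by the sites with $y>0$. They interact through $e^{\sigma^+\cdot K\sigma^-}$, where $K(x',x'')=J_{x'\bar x''}$. Reflection positivity of $|x|^{-d-s}$ [23] means that $K=U^TU$ for a real matrix $U$.

Introduce
$$
\zeta=U(\sigma^++\sigma^-)+\gamma,
$$
where $\gamma$ is an independent standard Gaussian vector. In the joint weight, the factor $e^{-|\zeta-U\sigma^+-U\sigma^-|^2/2}$ cancels the interaction between the two sides. Given $\zeta$, they are therefore independent and identically distributed, and
$$
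C_P(x,\bar x)={\rm Var}\big(\mathbb E[\sigma_x|\zeta]\big)\ge\frac{{\rm Cov}(\sigma_x,Z)^2}{{\rm Var}\,Z},\qquad Z=(U^T\zeta)_x .\tag{D2}
$$
The inequality is Cauchy–Schwarz.

The variable $Z$ equals $\sum_{x'}K(x,x')(\sigma_{x'}+\sigma_{\bar x'})$ plus an independent Gaussian of variance $K(x,x)$. We have $K(x,x')\ge cL^{-d-s}$ on $\mathcal B$, and all covariances are non-negative. Hence
$$
{\rm Cov}(\sigma_x,Z)\ge cL^{-d-s}\sum_{x'\in\mathcal B}C_P(x,x').
$$

For the denominator, $K(x,x')\le k(x')\equiv\beta_c(L^2+|x'|^2)^{-(d+s)/2}$, and $\sum_{x'}k(x')\le CL^{-s}$. Splitting the sum at $|x'-x''|=L$ and using (15) gives
$$
\sum_{x'}k(x')\,G(x',x'')\le CL^{-d}
$$
for every $x''$. With (D1), this yields ${\rm Var}\,Z\le CL^{-d-s}$.

Averaging (D2) over the spins on $P$ and using Jensen's inequality, we obtain
$$
\Gamma_D(L)\ge cL^{-d-s}\Big(\sum_{x'\in\mathcal B}\langle C_P(x,x')\rangle_D\Big)^2 .\tag{D3}
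$$

### D.2. Correlations on one side

Let $q_D(x')=\langle m_P(x')^2\rangle_D$. The Cauchy–Schwarz inequality gives
$$
\langle C_P(x,x')\rangle_D\ge\langle\sigma_x\sigma_{x'}\rangle_D-\sqrt{q_D(x)\,q_D(x')}.\tag{D4}
$$

We claim that $q_D\le CL^{s-d}$ on $\mathcal B$. For a heating, including the absence of a defect, mirror symmetry and (D1) give
$$
q_D(x')\le\langle\sigma_{x'}\sigma_{\bar x'}\rangle_D\le G(x',\bar x'),
$$
and the claim follows from (15). For a general defect, monotonicity in the field gives $|m_P|\le m_+$, and the claim follows from (17).

First apply (D4) without a defect, and bound its left side by (D1). With $G_V$ the homogeneous two-point function in $V$, this gives[^1]
$$
G_\emptyset(x,x')\ge G_V(x,x')-CL^{s-d}.
$$
Now apply (D4) with the defect, using $\langle\sigma_x\sigma_{x'}\rangle_D\ge G_\emptyset(x,x')$ from Griffiths' inequality:
$$
\langle C_P(x,x')\rangle_D\ge G_V(x,x')-CL^{s-d}.
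$$

For $R$ large enough, depending only on $L$, we have $G_V(x,x')\ge G(x,x')/2$ throughout $\mathcal B$. Summing with (15) gives, for $\delta L\ge2$,
$$
\sum_{x'\in\mathcal B}\langle C_P(x,x')\rangle_D\ge\left(c\,\delta^s-C\delta^d\right)L^s,
$$
where $c$ and $C$ do not depend on $\delta$. Since $s<d$, a small fixed $\delta$ makes the bracket positive. Substitution in (D3) proves (16).

[^1]: Related reflection bounds follow from random currents; see [24].

## Appendix E: Checks in two dimensions

Take $d=2$ and $s=1+\varepsilon$. In the normalization (1), the leading propagator is $1/(2\pi|x|)$. With $S_{\rm def}=\frac g2\int\phi^2$, the fixed point of [4] is
$$
h_*=\frac{8\pi\varepsilon}3,\qquad g_*=\frac{\pi\varepsilon}3 .
$$
At leading order $N_2=6(h_*/6)^2(2\pi)^{-3}$, so (2) gives
$$
1-a=\frac{h_*^2}{24\pi^2}=\frac{8\varepsilon^2}{27}.
$$

*Thermal line.* The lightest defect operator $\hat\phi$ is mirror-even and has dimension $\Delta_1+\varepsilon/3$ [4], so $\lambda=-\varepsilon/6$. Equation (A1) predicts
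$$
\frac{b_2}{b_1}=\frac{\mathsf e_2}{\mathsf e_1}\simeq-\frac\pi2\left(\frac{\varepsilon^2}4-\lambda^2\right)=-\frac{\pi\varepsilon^2}9 .
$$
This can be computed independently from $\chi\simeq h_*\phi^3/6$. The order-$h$ contribution to $\langle\phi^3\hat\phi\rangle$ vanishes at separated points, and $\langle\phi^2\rangle=-g_*/(4\pi|y|)$. Therefore
$$
\frac{b_2}{b_1}\simeq\frac{h_*}2\,|y|\,\langle\phi^2\rangle=-\frac{\pi\varepsilon^2}9,
$$
in agreement with the gluing relation.

*Magnetic line.* This defect is strongly coupled but semiclassical as $\varepsilon\to0$ [8]. Its one-point function solves (5) with $\lambda=-\frac12$, which gives $h\langle\phi\rangle^2|y|/6=\frac12$. Fluctuations then have $b_2/b_1=\frac32$, so
$$
\lambda\tan\frac{\pi\lambda}2=\frac32\quad\text{(even)},\qquad-\lambda\cot\frac{\pi\lambda}2=\frac32\quad\text{(odd)}.
$$
The lowest solutions are $\hat\Delta_0\approx1.22$ and the displacement operator $\hat\Delta_1=2$. Both obey (14), whose bounds here are $\frac32$ and $\frac52$.
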